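\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An exact critical exponent for rigidity percolation\\ on random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A planar map defines a mechanism in the Euclidean plane, with a
  rigid body for each vertex and a hinge for each edge. We brace its
  faces at random, and consider the cluster of edges which are rigidly
  attached to the boundary. For bipartite maps with arbitrary face
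  weights, we obtain functional equations for this cluster.

  We then construct, from a triharmonic boundary value problem,
  critical weights in the universality class of the Brownian map for
  which the cluster is fractal. A map of perimeter $k$ has about $k^2$
  vertices, and its cluster has about $k^{1.663\ldots}$ edges. The
  exponent is a root of an explicit trigonometric equation.

  Through the KPZ relation, this predicts the dimension $1.8499$ for
  critical rigid clusters on regular lattices, where a recent
  simulation finds $1.850(2)$.
\end{abstract}

\section{Introduction}

\paragraph{Context and motivations.}
Rigidity percolation is the transition at which a random mechanical
network stops being floppy. In two dimensions, the simulations of
Jacobs and Thorpe~\cite{JT} and of Moukarzel and Duxbury~\cite{MD}
indicate that its exponents differ from those of ordinary percolation,
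and that networks of bars and networks of hinged bodies share the same
ones. These exponents are only known numerically. For the dimension of
the critical rigid cluster, the latest estimates are
$1.850(2)$~\cite{Lu} and $1.8423(7)$~\cite{JN}. Rigorous results on
lattices concern the threshold and the uniqueness of the infinite
cluster~\cite{Holroyd,Haggstrom}, while exact solutions are available
for random graphs~\cite{KMT} and hierarchical lattices~\cite{Barre}.
To our knowledge, no exponent of the two-dimensional transition has
been computed exactly, even heuristically.

For many models, exponents are easier to find on random planar maps,
from which they are transferred to the plane by the KPZ
relation~\cite{KPZ}. The obstacle here is that rigidity is not local:
one constraint can merge arbitrarily many distant clusters. We get
around it by embedding the model in a larger family, where faces carry
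capacities, which is stable under the contraction of floppy regions
and can be counted by means of trees. The resulting equations are
nonlinear, as they involve an unknown curve. We solve them backwards:
we prescribe the curve, and prove that the weights it produces are
nonnegative. The exponent comes out as the root of a trigonometric
equation, as does the backbone exponent of ordinary
percolation~\cite{NQSZ}.

\paragraph{Main results.}
All our maps are planar, bipartite and rooted. The degree of the outer
face is the \emph{perimeter}, and the letter $k$ always denotes an
even integer. Each inner face is either a \emph{hole} or a
\emph{plate}. We place a planar rigid body at each vertex and, for
each edge, we pin its two bodies together at a generic point. The
edges incident to a plate or to the outer face are moreover
\emph{welded}, so that their hinges cannot turn. The \emph{cluster}
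$\cC$ is the submap induced by the vertices which cannot move relative
to the boundary, and $|\cC|$ is its number of edges. A map is
\emph{rigid} if it equals its cluster.

We give a weight $t>0$ to each vertex, $q_k$ to each hole of degree
$k$ and $b_k$ to each plate of degree $k$. Let $W_k$ be the total
weight of the maps of perimeter $k$, with $W_0=t$, and let $U_k$ be
that of the same maps with a marked (unweighted) plate of degree two
in $\cC$. For nonnegative weights, dividing by $W_k$ defines an
expectation $\mathbb E_k$. It describes a Boltzmann map whose faces
are braced independently, with probability $b_j/(q_j+b_j)$ for degree
$j$.

Our first result treats the face weights as formal variables. Set
\[
  Q(x)=\sum_k q_kx^{k-1},\quad B(x)=\sum_k b_kx^{k-1},\quad
  \phi(r)=r-\sum_k (q_k+b_k)\tbinom{k-1}{k/2}r^{k/2}.
\]
Define $R$ by $\phi(R)=t$, put $x=a+R/a$, and expand
$W(x)=\sum_k W_kx^{-k-1}$ in powers of $a$. A (Laurent) polynomial
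means a series in the face weights whose coefficients are (Laurent)
polynomials. We write $\oint$ for the residue at $a=0$, and
$\partial=\partial_\beta-\partial_\alpha$. Given a curve
$(\alpha(a),\beta(a))$ with $\alpha+\beta=x$, the integral of a
polynomial over its interior is defined by Stokes' formula
$\iint\partial K=-\oint K(\alpha,\beta)\,dx$.

\begin{thm}\label{thm:eq}
  There are unique Laurent polynomials $\alpha,\beta$, and a unique
  polynomial $\cY(\alpha,\beta)$ of degree at most two in its first
  variable, which reduce to $t/a$, $a$ and $\beta$ at zero face
  weights and satisfy
  \begin{equation}\label{eq:main}
    \alpha+\beta=x,\qquad \cY(\alpha,\beta)=W(x)+B(x),\qquad
    \iint\alpha^i\beta^j\,\partial\cY=\delta_{ij}\frac{t^{i+1}}{i+1}
  \end{equation}
  for $i\geq1$ and $0\leq j\leq2$. Furthermore, there are a unique
  Laurent polynomial $h=x^2/2+O(a)$ and a unique polynomial $u$ in the
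  span of the $\beta^n$ and $\alpha\beta^n$, $n\geq1$, such that
  \begin{equation}\label{eq:lin}
    \oint F\,dh+\iint u\,\partial F=0
    \qquad(F=\alpha^i\beta^j,\ i\geq1,\ 0\leq j\leq2).
  \end{equation}
  We have $dh/dx=x+\gamma\sum_kU_kx^{-k-1}$, where $\gamma$ is a
  series in the face weights with constant term one.
\end{thm}

To state our main result, let $\theta_*=\arccos(1/6)$ and, with
$S=\sin2\mu\theta$ and $T=\mu\sin2\theta$,
\begin{multline}\label{eq:E}
  E(\mu,\theta)=(S^2-T^2\cos2\theta)\sin\mu(\pi+\theta)+T^3\cos\mu(\pi+\theta)\\
  +ST\bigl[(1-\cos2\theta)\sin\mu(\pi-\theta)-T\cos\mu(\pi-\theta)\bigr].
\end{multline}
The function $E(\cdot,\theta_*)$ has exactly one zero in $(0,1)$,
namely $\mu_*\approx0.8368$.

\begin{thm}\label{thm:exp}
  There exist $t>0$ and nonnegative weights $(q_k),(b_k)$ such that
  $2^{-k}W_k$ is regularly varying of index $-5/2$,
  $q_k+b_k=o(W_k)$, and
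  \begin{equation}\label{eq:exp}
    \mathbb E_k[\#\text{vertices}]=k^{2+o(1)},\qquad
    \frac1K\sum_{k\leq K}\mathbb E_k|\cC|=K^{5/2-\mu_*+o(1)}.
  \end{equation}
\end{thm}

The index $-5/2$ is that of uniform maps: it corresponds to the
Gaussian domain of attraction, in which large Boltzmann maps converge
to the Brownian map~\cite{Marzouk}. The exponent
$5/2-\mu_*\approx1.6632$ lies strictly between the value $1$ of a
cluster confined to the boundary and the value $2$ of a giant cluster.
It is not a parameter of our construction, since the angle $\theta_*$
is forced by the index $-5/2$. On the other hand, the weights are
specially constructed, and we do not prove that all critical weights
of this class give the same exponent.

\paragraph{Outline.}
Section~\ref{sec:rem} recalls the facts we need about rigidity and
maps, and Section~\ref{sec:fun} proves Theorem~\ref{thm:eq}. The
weights are constructed in Section~\ref{sec:tri}, and
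Theorem~\ref{thm:exp} is proved in Section~\ref{sec:asy}.
Section~\ref{sec:conc} discusses the predictions for regular lattices.
The computations in a wedge and the study of $E$ are deferred to
Appendices~\ref{app:wedge} and~\ref{app:E}.

\section{Reminders on rigidity and on bipartite maps}\label{sec:rem}

\begin{prop}[\cite{Tay,Whiteley,JJ1,JJ2}]\label{prop:TW}
  Merge the bodies joined by welded edges. The number of internal
  degrees of freedom is the maximum of
  $3(|\mathcal P|-1)-2e(\mathcal P)$ over the partitions $\mathcal P$
  of the bodies, where $e(\mathcal P)$ counts the edges between
  different parts. The parts of the coarsest maximizer are the rigid
  components, and each of them is rigid by itself.
\end{prop}

By Euler's relation, this maximum is also that of $|X|-3r^*(X)$ over
the sets $X$ of unwelded edges, $r^*$ being the rank in the dual
graph. The smallest maximizer is the set of \emph{mobile} edges, which
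join different components. For a set $I$ of holes, let $e(I)$ be the
number of edges with both sides in $I$, and $\sigma(I)=3|I|-e(I)$. We
deduce that a map is rigid if and only if $\sigma(I)\geq3$ for all
$I\neq\emptyset$. Moreover, if $A$ is a connected component, with at
least one edge, of the dual graph of the mobile edges, then it
contributes $3-\sigma(A)$ to the maximum, so that
\begin{equation}\label{eq:A}
  \sigma(A)\leq2,\qquad \sigma(A)\leq\sigma(I)\quad
  (\emptyset\neq I\subset A).
\end{equation}

Call a map \emph{primitive} if its boundary is a simple cycle, its
cluster is reduced to this cycle, and it has an inner vertex. All
inner edges at a boundary vertex are then mobile, so the faces along
the boundary belong to a single component $A$. As in ordinary
percolation~\cite{BCM}, cutting along the cluster shows that
\emph{every map is obtained in a unique way from a rigid map by
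  filling some of its holes with primitive maps}.

We also use the classical enumeration of bipartite maps, see
\cite[Chapter~3]{Eynard} or \cite[Section~2 and Remark~3]{BC}:
\begin{equation}\label{eq:W}
  W_k=\binom k{k/2}\int_0^Rr^{k/2}\phi'(r)\,dr,\qquad
  W(x)=[x-Q(x)-B(x)]_{a^{>0}}.
\end{equation}
For nonnegative weights, the sums converge as soon as $\phi$ reaches
the value $t$, and $R$ is the first point where it does. It follows
that
\begin{equation}\label{eq:dW}
  \partial_tW_k=\binom k{k/2}R^{k/2},\qquad
  \partial_tW(x)\,dx=-\frac{da}a,\qquad
  \partial_{b_2}W_k=\frac k{k+2}\binom k{k/2}R^{k/2+1}.
\end{equation}
When $R=1$, we set $\xi=1-x^2/4$. The function $\rho=\Im W(x-i0)$ on
$(-2,2)$ is then
\begin{equation}\label{eq:abel}
  \rho(\xi)=\frac12\int_0^\xi\frac{\phi'(1-v)}{\sqrt{\xi-v}}\,dv.
\end{equation}

\section{Functional equations for the cluster}\label{sec:fun}

We now give each hole a \emph{capacity} $c\in\{0,1,2,3\}$, with a
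weight $v_{k,c}$ in degree $k$, and we redefine $\sigma(I)$ as the
total capacity of $I$ minus $e(I)$. Plates have infinite capacity. The
notions of cluster and primitive map ignore capacities. Note that
$\sigma$ is submodular, and that \eqref{eq:A} still holds.

Give the outer face a capacity $c\geq0$, and let $\omega_c$ be the
maximum of $-\sigma(I)$ over all sets $I$ of faces. By the max-flow
min-cut theorem, $\omega_c$ is the least total excess over the
capacities when each edge splits a unit load between its two sides.
Distinguishing whether $I$ contains the outer face, we find
$\omega_c=\omega_\infty+(i-c)_+$ for an integer $i$, the \emph{index}
of the map. Let $W_{i,j}$ be the total weight of the maps with
capacities which have index $i$ and perimeter $i+j$.

We first use signed weights to cancel the floppy regions, in the same
way as short cycles are cancelled in the enumeration of irreducible
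maps~\cite{BG}.

\begin{lem}\label{lem:counter}
  Let $v_{k,3}$ be the sum of $q_k$ and of the weights of the
  primitive maps of perimeter $k$. There are series
  $v_{k,0},v_{k,1},v_{k,2}$ in the $v_{j,3}$ and $b_j$ such that
  $\sum_cv_{k,c}=q_k$ and
  \begin{equation}\label{eq:constr}
    W_{i,j}=\delta_{ij}\binom{2i}i\frac{t^{i+1}}{i+1}
    \qquad(i\geq1,\ j\leq2).
  \end{equation}
\end{lem}

\begin{proof}
  Consider a primitive map with capacities. If a set $I$ of holes
  meets its boundary component $A$, then
  $\sigma(I\cup A)\leq\sigma(I)$ by \eqref{eq:A} and submodularity. In
  all cases $\sigma(I\cup A)\leq\sigma(I)+2$. Hence
  \[
    c=\min_{I\supset A}\sigma(I)-\min_I\sigma(I)\in\{0,1,2\}.
  \]
  Suppose that this map fills a hole of a rigid map. In the definition
  of the $\omega$'s we may restrict to sets which contain or avoid
  $A$. Thus, replacing the filling by a single hole of capacity $c$
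  shifts all the $\omega$'s equally, and preserves the index.

  For $c\leq2$, let $v_{k,c}$ be minus the total weight of the
  primitive maps with capacities having perimeter $k$ and this value
  of $c$. The recursion is well founded, since their inner vertices
  carry a positive power of $t$ (boundary vertices of fillings are not
  weighted). Summing over $c$, we see that $\sum_cv_{k,c}$ is related
  to $v_{k,3}$ by the same triangular system as $q_k$, so they are
  equal.

  Decomposing along the cluster, everything now cancels in $W_{i,j}$,
  except the rigid maps whose holes all have capacity $3$. For such a
  map, let $n$ be the number of distinct edges of the boundary, and
  $n(I)$ the number of those incident to $I$. Then
  $j=\min_I(\sigma(I)+n-n(I))$ over the sets of holes, so $j\leq2$
  forces $j=n$. This leaves the vertex map and the boundary of two
  parallel edges, for which $i=0$, the single edge, and the two rooted
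  paths of length two.
\end{proof}

\begin{lem}\label{lem:tree}
  For arbitrary $v_{k,c}$, let $q_k=\sum_cv_{k,c}$ and
  \begin{equation}\label{eq:Y}
    \cY(\alpha,\beta)=\beta-\sum_{k,c}v_{k,c}\sum_{n<c}\binom{k-1}n
    \alpha^n\beta^{k-1-n}.
  \end{equation}
  Define $\alpha,\beta$ by the first two equations
  of~\eqref{eq:main}. Then
  $W_{i,j}=\binom{i+j}i\iint\alpha^i\beta^j\,\partial\cY$.
\end{lem}

\begin{proof}
  Mark a vertex of the map, and draw the dual graph with the
  corresponding face unbounded. Let $o$ be its vertex dual to the
  outer face. The possible load vectors form a zonotope $\cZ$. Given a
  spanning tree $T$, direct every other edge counterclockwise along
  its fundamental cycle and give its load to its head. Letting the
  edges of $T$ split freely, we get a parallelepiped $\cZ_T$. The
  counterclockwise cycles are those on which a certain linear form,
  the signed area, is positive. For any such choice of directions the
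  $\cZ_T$ tile $\cZ$ \cite[Proposition~3.4.1]{BBY}.

  Perturb the center of $\cZ$ by moving an infinitesimal load from $o$
  to every other vertex. Root $T$ at $o$, and for $e\in T$ let $n(e)$
  be the number of heads minus the number of tails below $e$. In the
  coordinates of $\cZ_T$, the perturbed center gives the lower end of
  $e$ a share slightly above $(1-n(e))/2$. It thus lies beyond the
  facet ``share $0$'' if $n(e)\geq2$, beyond the facet ``share $1$''
  if $n(e)\leq-1$, and between the two otherwise. Removing these
  facets from the tiles gives a partition of $\cZ$, as we see by
  pushing any point slightly towards the perturbed center~\cite{KV}.
  Hence
  \[
    1_\cZ=\sum_{T,T'}(-1)^{|T'|}1_{\cZ_{T,T'}},
  \]
  where $T'$ is a set of edges of $T$ with $n(e)\notin\{0,1\}$, and
  $\cZ_{T,T'}$ is the intersection of the corresponding facets.

  Intersect with a sublevel set of the total excess, which is convex,
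  and take Euler characteristics. We find that the signs sum to one,
  and that $\omega_c$ is the signed sum of the least excesses on the
  $\cZ_{T,T'}$. These minima are attained greedily from the leaves: a
  vertex takes its parent edge, unless this edge is fixed by $T'$ or
  its capacity is already used up. By differencing in $c$, we may
  count maps of index $i$ as signed triples (map, $T$, $T'$) in which
  $o$ receives the load $i$.

  Cutting the edges outside $T$ yields a plane tree with as many heads
  as tails, and this is a bijection, inverted by the usual cyclic
  matching~\cite{Schaeffer}. Give weight $t/a$ to heads and $a$ to
  tails. Let $\alpha$ count the branches which load their parent,
  including a head, and $\beta$ the others, including a tail. A branch
  whose root edge is in $T'$ cancels the same branch with a free root
  edge, so $\alpha+\beta=a+R/a$. The tail and the branches fixed at
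  share $1$ contribute $a-[Q+B]_{a^{>0}}=W$ to $\beta$. The free
  branches contribute $B$ and the sum in~\eqref{eq:Y}. So $\alpha$ and
  $\beta$ are those of the statement, and
  \[
    \partial_tW_{i,j}=\tbinom{i+j}i\oint\alpha^i\beta^j\,da/a .
  \]
  Finally, differentiating at fixed $x$ and using~\eqref{eq:dW}, we
  get $\partial_t\iint F\partial\cY=-\oint F\,\partial_tW\,dx=\oint F\,da/a$.
  Both sides of the claimed identity vanish at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
  The two lemmas give a solution of~\eqref{eq:main}. Denote by a dot a
  first-order variation, and by $\dot Y$ that of $\cY(\alpha,\beta)$
  along the curve at fixed $x$. Integrating by parts gives
  \begin{equation}\label{eq:var}
    \Bigl(\iint F\,\partial\cY\Bigr)^{\displaystyle\cdot}
    =-\oint F\,\dot Y\,dx-\iint\dot\cY\,\partial F.
  \end{equation}
  At zero face weights, $\iint$ is $1/\pi$ times the integral over the
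  disk $|\beta|^2<t$, with $\alpha=\bar\beta$. Apply~\eqref{eq:var} at
  the first order where two solutions differ. We have $\dot Y=0$, and
  the $\partial F$ span all polynomials of degree at most two in
  $\beta$, including the conjugate of $\dot\cY$. So $\dot\cY=0$, and
  then $\dot\beta=0$.

  Since $W_k$ counts rigid maps with hole weights $v_{j,3}$, the
  series $U_k$ is its derivative with respect to $b_2$ at fixed
  $v_{j,3}$. For this variation, \eqref{eq:var} vanishes for the $F$
  of~\eqref{eq:lin}, and $\dot Y=x+\sum U_kx^{-k-1}$. Adding
  $\dot v_{2,2}\,x$ to both $\dot\cY$ and $\dot Y$ does not
  change~\eqref{eq:var}, and puts $\dot\cY$ in the required span. This
  solves~\eqref{eq:lin}, with $\gamma=1/(1+\dot v_{2,2})$.

  For uniqueness, take a solution on the disk with $h=O(a)$. The
  equations with $j=0$ say that $u$ has a primitive $\Theta$ with
  respect to $\beta$ whose boundary value is $h$. For any such
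  $\Theta$, Stokes' formula gives
  \begin{equation}\label{eq:theta}
    \oint F\,dh+\iint\Theta_\beta\,\partial F=\iint F_\beta\,\partial\Theta .
  \end{equation}
  So $\partial\Theta$ is orthogonal to $\Theta_\beta$, whence
  $\|\Theta_\beta\|^2-\|\Theta_\alpha\|^2=-\|\partial\Theta\|^2$. The
  left-hand side is also the Dirichlet integral of $h$. Thus $h=0$ and
  $\partial\Theta=0$, so $\Theta=0$.
\end{proof}

The same proof of uniqueness applies when the weights are power series
in one variable, with finitely many nonzero weights at each order.

\section{Critical weights from a triharmonic problem}\label{sec:tri}

\paragraph{A family of domains.}
We take $R=1$, and we deform the unit disk into a lens whose two
corners sharpen very slowly as we approach them. A parameter $\delta$
rounds the corners off, and will eventually be sent to $0$.

Fix an even polynomial $P$, an odd polynomial $\Omega$ with
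$\Omega'(2)=0$, and two numbers $t_1,m_1$, all real and chosen in
Proposition~\ref{prop:pos}. Let $\eps>0$ be small and
$\delta\in[0,1]$. A \emph{profile} is a nonincreasing function
$w:(0,\infty)\to[0,\eps^{20}]$ whose integral is at most
$g_*=\log\frac{1+\eps P(2)}{\eps\sqrt{35}}$. Set
\begin{gather*}
  \Upsilon_0^2=\xi-2\eps\Bigl(\sqrt{\xi+(\eps+\delta)^2}-\eps-\delta\Bigr),
  \qquad Z=\xi+\delta+2\sqrt\delta+\frac\delta{\xi+\delta},\\
  g=\int_0^\infty\frac{w(\tau)\,d\tau}{1+Ze^\tau},\qquad
  \Upsilon=(1+\eps P(x))\,\Upsilon_0\,e^{-g},\qquad
  \cot\theta(\xi)=\frac{\eps e^{g}}{1+\eps P(2)},
\end{gather*}
so that $\theta_*\leq\theta(\xi)<\pi/2$. Our domain and our complex
coordinates on it are
\[
  D=\{z=x/2+iy:\ |x|<2,\ |y|<\Upsilon\},\qquad
  \beta=z+\eps\Omega(x),\qquad \alpha=\bar z-\eps\Omega(x).
\]
Then $\partial=-i\partial_y$. The operators $\partial_\beta$ and
$\partial_\alpha$ differ by $O(\eps)$ from $\partial_z$ and
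$\partial_{\bar z}$, and agree with them at the tips $z=\pm1$. By
symmetry we only discuss the tip $z=1$. Let $\alpha_+(x),\beta_+(x)$
be the values of $\alpha,\beta$ at $y=\Upsilon$, and let
\[
  \xi_0=\delta(\delta+\eps),\qquad
  \Delta=\{|x|\leq3,\ |\arg\xi|\leq2\pi/3\}.
\]
Constants $c,C>0$ do not depend on $\eps,\delta,w$.

Factoring $\Upsilon_0^2=(\sqrt{\xi+(\eps+\delta)^2}-\eps)^2-\delta^2$,
we see that
\begin{equation}\label{eq:arg}
  \pi/2\leq\arg\Upsilon_0(-v+i0)\leq\pi\qquad(v>0).
\end{equation}
By the maximum principle, $\arg\Upsilon_0$ lies between
$\frac12\arg\xi$ and $\arg\xi$. The other two factors of $\Upsilon$
have logarithmic derivative $O(\eps)$ with respect to $\log\xi$. Also,
$g\geq1$ requires $Z$ to be exponentially small in $1/\eps$, hence
$\delta\ll\xi\ll\eps^2$, a range in which $\Upsilon_0\sim\xi/(2\eps)$.
These remarks give the following properties.
\begin{enumerate}
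\item[(D1)] The domains are uniformly Lipschitz. Near the tip, the
  boundary is a graph $1-\Re z=f(y)$ with
  $|f^{(n)}(y)|\leq C_n|y|^{1-n}$.
\item[(D2)] Let $\xi_r$ be the point where $\Upsilon=r$. Consider a
  sequence of parameters with $r\to0$ and either $\eps\to0$, or $\eps$
  fixed and $Z(\xi_r)\to0$. If $\theta(\xi_r)\to\theta$, then
  $(1-D)/r$ tends to the wedge $|\arg z|<\theta$, smoothly away from
  the apex. (In the second case we use $w(\tau)\leq g_*/\tau$.)
\item[(D3)] Let $x\in\Delta$ or $|\xi|\leq c\xi_0$. Then
  $\beta_+(x)\in\beta(D)$ if $\Im x<0$, and
  $\alpha_+(x)\in\alpha(D)\setminus\{0\}$ if $\Im x>0$. Near the tip,
  this point is at distance comparable to $|\Upsilon|$ from it.
\end{enumerate}

\paragraph{The weights.}
Put $t=1+\eps t_1$ and $m=\eps m_1$. By the Lax--Milgram theorem,
there is a unique $G$, locally in $H^3_0$ along the boundary of $D$,
such that
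\begin{equation}\label{eq:G}
  \partial_\alpha^3\partial_\beta^3G=0\ \text{ in }D\setminus\{0\},\qquad
  G-\frac16\Bigl(\beta-\frac t\alpha\Bigr)^3+\frac m{2\alpha}
  \ \text{ is smooth at }0.
\end{equation}
We write $G=G_1+G_2$, where $G_1$ is quadratic in $\alpha$ and
holomorphic in $\beta$, while $G_2$ is quadratic in $\beta$ and
meromorphic in $\alpha$. We take both odd, with real coefficients. Let
\[
  \cS=\partial_\alpha^2+\partial_\alpha\partial_\beta+\partial_\beta^2,
  \qquad \cY=\cS G_1,\qquad\text{so that}\quad
  \partial\cY=\partial_\beta^3G.
\]
Changing the decomposition, even locally, only adds to $\cY$ a
quadratic polynomial in $x$. Let $F=\sum F_{ij}\alpha^i\beta^j$ be
quadratic in $\beta$. Integrating by parts three times, we get
\begin{equation}\label{eq:mom}
  \begin{split}
    \iint F\,\partial\cY
    &=-\operatorname{Res}_{\alpha=0}
      (FG_{\beta\beta}-F_\beta G_\beta+F_{\beta\beta}G)\\
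    &=tF_{00}+\tfrac12t^2F_{11}+\tfrac13t^3F_{22}+mF_{02},
  \end{split}
\end{equation}
which is the third equation of~\eqref{eq:main}. We use the second one
to \emph{define} the weights.

Let $Y_\pm(x)$ be the values of $\cY$ at $y=\pm\Upsilon$. Since
$\cS G_1=-\cS G_2$ on the boundary, (D3) shows that $Y_+$ extends
analytically to $\Delta$, by the first expression for $\Im x<0$ and by
the second for $\Im x>0$. Put $\rho=\Im Y_+$ on $(-2,2)$ and
$W(x)=\frac1\pi\int\rho\,dx'/(x-x')$, which is asymptotic to $t/x$
by~\eqref{eq:mom}. Then
\[
  B=Y_\mp-W,\qquad Q=x-Y_\pm-W\qquad(\pm\Im x>0)
\]
have no jump across $(-2,2)$, and their Taylor coefficients at $0$
define real weights $b_k,q_k$. We use the remaining freedom in $\cY$
to make $q_2=0$. The term $W$ drops out of Cauchy's formula, so that
for $k\geq4$
\begin{equation}\label{eq:coef}
  b_k=\frac2\pi\Im\int_{-3i}^2Y_+(x)\frac{dx}{x^k},\qquad
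  q_k=\frac2\pi\Im\int_{3i}^2Y_+(x)\frac{dx}{x^k},
\end{equation}
along the boundary of $\Delta$. A real quadratic polynomial added to
$Y_+$ only contributes an endpoint term of order $3^{-k}$.

\paragraph{Behavior near the tip.}
We use a blow-up argument in the style of~\cite{Simon}. Let $N$ be
positive, continuous and nondecreasing on $(0,1/2]$. We call $r$ a
\emph{$\lambda$-record} if $N(r')\leq(r'/r)^\lambda N(r)$ for all
$r'\geq r$.

\begin{lem}\label{lem:rec}
  Consider a family of such functions. Assume that, along every
  sequence of functions and of $\lambda$-records $r\to0$, a
  subsequence of $N(Lr)/N(r)$ tends to a limit $N_\infty(L)$ with
  $L^{-\lambda}N_\infty(L)$ unbounded as $L\to0$. Then there are $r_1$
  and $C$ such that, if $N$ has a $\lambda$-record $r_0\leq r_1$,
  \begin{equation}\label{eq:doubling}
    N(r')\leq C(r'/r)^\lambda N(r)\qquad(r\leq r_0,\ r'\geq r).
  \end{equation}
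  If the assumption requires another parameter to tend to $0$, the
  conclusion holds for small values of this parameter.
\end{lem}

\begin{proof}
  Arguing by contradiction, we find $r_1$ and $L_0$ such that, for
  every record $r\leq r_1$, the maximum of $N(r')/r'^\lambda$ on
  $[r/L_0,r]$ is at least twice its value at $r$. It is attained at a
  record not larger than $2^{-1/\lambda}r$. We iterate, and use
  monotonicity between consecutive records.
\end{proof}

From now on, $N(r)$ is the $L^2$ norm of $\nabla^3G$ on
$D\cap\{|z-1|<r\}$. The exponent $\kappa(\theta)$ is that of
Lemma~\ref{lem:wedgeG}. It satisfies $\kappa(\pi/2)=1$,
$\kappa(\theta_*)=3/2$ and $1<\kappa<3/2$ in between.

\begin{lem}\label{lem:local}
  For small $\eps$ and $r$, we have $cN(r)\leq\rho(\xi_r)\leq CN(r)$.
  There is a real quadratic polynomial $\pi_r(x)$ such that, with
  $\zeta=\xi/\xi_r$,
  \begin{equation}\label{eq:dom}
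    |Y_+-\pi_r|\leq CN(r)\bigl(1+|\log|\zeta||+|\zeta|^C\bigr)
    \qquad(x\in\Delta,\ \Re x\geq0).
  \end{equation}
  Along a sequence as in (D2), we have locally uniformly in $\zeta$
  \begin{equation}\label{eq:lim}
    (Y_+-\pi_r)/\rho(\xi_r)-i(\Upsilon/r)^{\kappa(\theta)}\longrightarrow0.
  \end{equation}
  If $\xi_r=\xi_0$, then \eqref{eq:lim} also holds uniformly for
  $|\zeta|\leq c$.
\end{lem}

\begin{proof}
  Rescale $G$ into $G(1-rz)/(r^2N(r))$. Under~\eqref{eq:doubling} with
  $\lambda=8/5$, a subsequence converges to a solution of the
  triharmonic Dirichlet problem in the wedge. The convergence is
  strong in $H^3_{\rm loc}$ by Caccioppoli's inequality, and smooth
  away from the apex by (D1). By Lemma~\ref{lem:wedgeG}, the limit is
  a nonzero real multiple of $G_\theta$, so $N_\infty(L)=L^\kappa$.
  Thus Lemma~\ref{lem:rec} applies for small $\eps$. As $\eps\to0$,
  $N$ tends to the corresponding function for the disk, which is of
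  order $r$. This provides a first record, and~\eqref{eq:doubling}
  holds at all scales.

  Decompose $G=G_1+G_2$ afresh on each annulus around the tip,
  normalizing at a real point. By elliptic estimates and (D3), $Y_+$
  is a real quadratic polynomial plus $O(N(r))$ where $|\Upsilon|$ is
  of order $r$. The polynomials of consecutive annuli differ by
  $O(N(r))$ on $|x-2|\leq r$, and summing these differences
  gives~\eqref{eq:dom}. At the scale $\xi_0$ the rescaled boundary is
  uniformly smooth, so we may use a disk instead of an annulus.

  It remains to compute $Y_+$ for $G_\theta$. If $\theta=\pi/2$, then
  $\cY$ is a multiple of $\beta$, which gives the term $i\Upsilon$.
  Otherwise we take $G_1$ homogeneous and $G_2=\overline{G_1}$. Then
  $Y_+=\cS G_1=-\overline{\cS G_1}$ is purely imaginary, and
  homogeneous of degree $\kappa$. It is nonzero, because
  $2\rho=\int\partial_\beta^3G\,dy=\partial_x^3\int G\,dy$ and
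  $\int G_\theta\,dy\neq0$. By compactness, $|\rho(\xi_r)|$ is
  comparable to $N(r)$. So $\rho$ does not vanish near the tip, and it
  is positive as it is close to $\sqrt\xi$ elsewhere.
\end{proof}

We now insert~\eqref{eq:lim} in~\eqref{eq:coef}, with $\xi_r=1/k$. If
$(\Upsilon/r)^\kappa$ tends to $f(\zeta)$, dominated convergence and a
rotation of the contour show that
\begin{equation}\label{eq:transfer}
  \frac{k2^kb_k}{\rho(1/k)}\ \text{ and }\ \frac{k2^kq_k}{\rho(1/k)}
  \quad\text{both tend to}\quad
  -\frac2\pi\int_0^\infty\Re f(-v+i0)\,e^{-v/2}\,dv.
\end{equation}

\begin{prop}\label{prop:pos}
  We can choose $P,\Omega,t_1,m_1$ so that the following holds. Given
  $M$ and $\theta_0>\theta_*$, if $\eps$ and $\delta$ are small
  enough, then all $b_k$ ($k\geq2$) and $q_k$ ($k\geq4$) with
  $k\xi_0\leq M$ and $\theta(1/k)\geq\theta_0$ are positive.
\end{prop}

\begin{proof}
  It suffices to consider sequences with $\eps,\delta\to0$ of the
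  three following types.

  \emph{Case 1: $k\eps^2$ is bounded below.} We
  apply~\eqref{eq:transfer}. If the limiting angle is less than
  $\pi/2$, then $f=\zeta^\kappa$ and $\cos\pi\kappa<0$. Otherwise $f$
  is a multiple of $\Upsilon_0$ with parameters
  $\lim(\eps\sqrt k,\delta\sqrt k)$, or of $\sqrt{\zeta(\zeta+d)}$
  with $0\leq d<\infty$. By~\eqref{eq:arg}, $\Re f(-v+i0)\leq0$, and
  the inequality is strict for large $v$.

  \emph{Case 2: $k\to\infty$ and $k\eps^2\to0$.} We compare $G$ with
  $G_0=(\alpha\beta-t_0)^3/(6\alpha^3)$, where $t_0$ is the value of
  $\alpha\beta$ at the tips. On the boundary, at distance
  $r\geq\eps^5$ from the tips, $\alpha\beta-t_0$ is $O(\eps r)$, with
  the corresponding bounds on derivatives. Closer to the tips it is
  $O(r)$. Subtracting from it an extension of these boundary values,
  we turn $G_0$ into a function $\tilde G_0$ which satisfies the
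  boundary conditions, and we change $\nabla^3G_0$ by $O(\eps)$ and
  $O(1)$ in the two regions. Let $e(r)$ be the integral of
  $|\nabla^3(G-\tilde G_0)|^2$ within distance $r$ of the tip.
  Coercivity gives $e(1/2)=O(\eps^2)$, and Caccioppoli's inequality
  gives
  \[
    e(r)\leq C\bigl(e(2r)-e(r)+\eps^2r^2+\eps^{10}\bigr).
  \]
  Adding $Ce(r)$ to both sides and iterating, we get
  $\sqrt{e(r)}\leq C\eps(r^\eta+\eps)$ for some $\eta\in(0,1)$. As in
  Lemma~\ref{lem:local}, we deduce that
  $Y_+=\beta_++O(\eps(r^\eta+\eps))$ at scale $r$, modulo real
  quadratic polynomials. For $\Im x>0$ we also use that
  $\cS G_0=O(\alpha_+\beta_+-t_0)$.

  The terms $x/2+\eps\Omega+i(1+\eps P)\sqrt\xi$ of $\beta_+$
  contribute to finitely many weights. With $\zeta=k\xi$ and
  $d=\lim\delta\sqrt k$, the rest of $\beta_+$ divided by $i\eps$
  tends to
  \[
    f(\zeta)=-\frac{\sqrt{\zeta+d^2}-d}{\sqrt\zeta},\qquad
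    \Re f(-v+i0)=-\sqrt{(1-d^2/v)_+}.
  \]
  So~\eqref{eq:transfer} holds with $\eps$ in place of $\rho(1/k)$,
  and the limit is positive.

  \emph{Case 3: $k$ is fixed.} By the same estimate, $(G-G_0)/\eps$
  converges weakly to the solution of the linearized problem on the
  disk. Hence $q_k/\eps$ and $b_k/\eps$ converge. The limits are the
  sum of their values at $P=\Omega=t_1=m_1=0$, which are positive for
  large $k$ by Case~2, and of terms linear in these data.

  The linear terms can be any finitely supported weights with $q_2=0$.
  Indeed, for such weights multiplied by $\eps$, and $t=\phi(1)$,
  Theorem~\ref{thm:eq} gives $\beta=a+\eps\dot\beta+\cdots$. We write
  $\dot\beta=\Omega+i\sqrt\xi P$ and read $m_1$ from~\eqref{eq:mom}.
  We may thus make all the limits positive, and we must only arrange
  that $\Omega'(2)=0$.

  For $B=x$ we find $\Omega=x/2$. Let
  $p_n(x)=(a^n-a^{-n})/(a-a^{-1})$. For even $n\geq-2$, the
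  perturbation $-\frac12(\alpha\beta-1)^2\beta^{n+3}$ of $G$ moves the
  boundary to $\alpha\beta=t+\eps\beta^n$. It gives $Q=p_{n+6}$, $B=0$
  (up to exchanging faces of degree two) and $\Omega=-p_n/2$. Since
  \[
    x^{13}=p_{14}+12p_{12}+65p_{10}+208p_8+429p_6+572p_4+429x,
  \]
  the choice $Q=x^{13}$ gives $\Omega'(2)=-361/2$. So we can cancel
  $\Omega'(2)$ by increasing either $b_2$ or $q_{14}$.
\end{proof}

Let $\bar\phi$ be the function $\phi$ for the weights $|q_k|,|b_k|$.
We say that the weights are \emph{subcritical} if $\bar\phi(r)>t$ at
some $r>0$ inside its disk of convergence.

\begin{prop}\label{prop:sub}
  Fix $\eps$ small enough. The following holds for $w=0$, and for some
  profiles of integral $g_*$ and arbitrarily small supremum. For
  $\delta>0$, the weights are subcritical, with $r\to1$ as
  $\delta\to0$. For $\delta=0$, they are nonnegative, with $b_2>0$ and
  $R=1$, and $W(x)$ is the generating function of the $W_k$.
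\end{prop}

\begin{proof}
  Suppose first that $\delta$ is small, and that all weights with
  $k\xi_0\leq M$ are nonnegative. Let $\rho_0=\rho(\xi_0)$. The last
  statement of Lemma~\ref{lem:local} lets us move the contours
  in~\eqref{eq:coef} past $x=2$, whence
  \[
    2^k(|q_k|+|b_k|)\leq C\rho_0\xi_0e^{-ck\xi_0}\qquad(k\xi_0\geq1).
  \]
  Inverting~\eqref{eq:abel} term by term, it also shows that
  $\phi'(1+v)\sqrt{\xi_0}/\rho_0$ is holomorphic and bounded for
  $|v|\leq c\xi_0$, and at least $c$ at $v=0$. Since $\phi(1)=t$, we
  get for $r=1+c'\xi_0$ with a small constant $c'$
  \[
    \bar\phi(r)-t\geq\rho_0\sqrt{\xi_0}\,(c-Ce^{-cM}).
  \]
  We fix $M$ so that this is positive, and we apply
  Proposition~\ref{prop:pos} with some $\theta_0<\pi/2$. It covers
  $\delta\leq\delta_1$, say. For $\delta\geq\delta_1$, the domain is
  an analytic perturbation of the disk and the weights are
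  $O(\eps(2+c)^{-k})$, hence subcritical for small $\eps$. We now fix
  $\eps$.

  We must still treat the $k$ with $\theta(1/k)<\theta_0$. Let
  $\theta_n$ decrease to $\theta_*$. By (D2) and~\eqref{eq:transfer},
  there are $Z_n$ decreasing to $0$, independent of $w$ and $\delta$,
  such that $q_k,b_k>0$ whenever $\theta(1/k)\geq\theta_n$ and
  $Z(1/k)\leq Z_n$. It is then enough that $Z\geq Z_{n+1}$ should
  imply $\theta\geq\theta_n$, for all $n\geq0$. This holds if $w$ is
  small enough and $\int_\tau^\infty w$ tends to $0$ slowly enough.

  Finally let $\delta=0$. By Lemma~\ref{lem:local}, $\rho$ is
  regularly varying of index $\kappa(\theta(0))>1$.
  By~\eqref{eq:transfer}, the series $\phi'(1)$ converges,
  and~\eqref{eq:abel} gives $\phi'(1)=0$. As $\phi$ is concave, it
  first reaches $t$ at $R=1$, and $W$ is given by~\eqref{eq:W}.
\end{proof}

From now on, $w$ is one of these profiles.

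\section{Asymptotics for the cluster}\label{sec:asy}

\paragraph{The linear problem.}
Let $\cA\subset L^2(D)$ consist of the functions
$u_0(\beta)+\alpha u_1(\beta)$, with $u_0,u_1$ holomorphic and
vanishing at $0$. Define $\cA^*$ by exchanging $\alpha$ and $\beta$.
Let $\Pi$ be the projection onto $\cA$ along the annihilator of
$\cA^*$ for the bilinear form $\iint$. Up to a correction of rank two
accounting for the conditions at $0$, it is
$1-\partial_\beta^2(\partial_\alpha^2\partial_\beta^2)^{-1}\partial_\alpha^2$,
the inverse being taken in $H_0^2(D)$. So it differs by $O(\eps)$ in
norm from the orthogonal projection obtained for $\Omega=0$. In view
of~\eqref{eq:theta}, the analytic form of~\eqref{eq:lin} is
\begin{equation}\label{eq:L}
  \cL\Theta:=\Theta_\beta-\Pi\Theta_\alpha=0,\qquad
  \Theta=h\ \text{ on the boundary}.
\end{equation}
Here $\Theta\in H^1(D)$ is even, $h-x^2/2$ is holomorphic for $|a|<1$
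and vanishes at $0$, and the boundary of $D$ is matched with the unit
circle through $x=a+1/a$.

\begin{lem}\label{lem:coer}
  If $\Theta\in H^1(D)$ and $\tilde h\in H^1(|a|<1)$ have the same
  boundary values, then, in $L^2$ norms,
  $\|\nabla\Theta\|+\|\nabla\tilde h\|\leq
  C(\|\cL\Theta\|+\|\partial_{\bar a}\tilde h\|)$.
\end{lem}

\begin{proof}
  The effect of $\Omega$ is $O(\eps)\|\nabla\Theta\|$, so we may take
  $\Omega=0$. Let $e=\cL\Theta$. Stokes' formula gives
  $\|\Theta_\beta\|^2-\|\Theta_\alpha\|^2
  =\|\partial_a\tilde h\|^2-\|\partial_{\bar a}\tilde h\|^2$. Since
  $\Pi$ is orthogonal and $\partial\Theta=e-(1-\Pi)\Theta_\alpha$, we
  get
  \[
    \|\partial_a\tilde h\|^2+\|\Theta_y\|^2\leq
    C\bigl(\|\partial_{\bar a}\tilde h\|^2+\|e\|^2+\|e\|\,\|\nabla\Theta\|\bigr).
  \]
  It remains to bound $\|\nabla\Theta\|$ by a multiple of
  $\Lambda=\|\Theta_y\|+\|e\|+\|\nabla\tilde h\|$. Integrating along
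  vertical lines, and subtracting a constant, we have
  $\|\Theta\|\leq C\Lambda$. So $u=\Theta_\beta-e$ and $u_y$ are
  $O(\Lambda)$ in $H^{-1}$. As $\partial_\alpha^2u=0$, all second
  derivatives of $u$ are $O(\Lambda)$ in $H^{-2}$. We apply twice the
  inequality
  $\|f\|_{H^{n}}\leq C(\|f\|_{H^{n-1}}+\|\nabla f\|_{H^{n-1}})$, valid
  for all integers $n$ on Lipschitz domains~\cite{Necas}, and obtain
  $\|u\|\leq C\Lambda$.
\end{proof}

\begin{prop}\label{prop:ident}
  For $\delta=0$, the problem~\eqref{eq:L} has a unique solution of
  finite energy, and $dh/dx=x+\gamma\sum_kU_kx^{-k-1}$ for $x>2$, with
  a real constant $\gamma\neq0$.
\end{prop}

\begin{proof}
  We first connect our domains to the disk. For $\delta\in[1/2,1]$,
  write $\Upsilon=\sqrt\xi\,\Xi(x)$. For $s\in[0,1]$, replace $\Xi(x)$
  by $1+s(\Xi(sx)-1)$, and multiply $\Omega,t_1,m_1$ by $s$. The
  weights remain $O(\eps(2+c)^{-k})$, hence subcritical. We let $s$
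  increase from $0$ to $1$, and then $\delta$ decrease.

  On the disk, consider the even polynomials of degree at most $2n$
  whose boundary value has only positive powers of $a$. The operator
  $\cL$ maps them injectively to the odd polynomials of degree less
  than $2n$, and both spaces have dimension $n(n+1)$. So $\cL$ is
  onto. By Lemma~\ref{lem:coer} and the method of continuity,
  \eqref{eq:L} is uniquely solvable for all $\delta>0$. Write
  $dh/dx=x+\sum h_kx^{-k-1}$. We claim that
  \begin{equation}\label{eq:prop}
    h_kU_2=h_2U_k .
  \end{equation}

  Both sides are analytic in $(s,\delta)$ for $\delta>0$. Indeed,
  nearby domains are related by a smooth vertical stretch, which is
  analytic in the parameters and can be taken to be the identity on a
  given compact set. So the solutions of the well-posed
  problems~\eqref{eq:G} and~\eqref{eq:L} are analytic in the
  parameters. The weights can be computed on a circle $|x|=2+c\xi_0$,
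  where $Y_+$ only involves interior values of $G$. They are therefore
  analytic, with locally uniform exponential bounds. Subcriticality
  then makes the sums $U_k$ converge locally uniformly.

  At each order in $s$, the curve is a Laurent polynomial. On the
  disk, both problems have polynomial solutions for polynomial data.
  So they can be solved order by order with polynomials, and by
  well-posedness these formal solutions are the Taylor series of $G$
  and $\Theta$. By~\eqref{eq:mom} and~\eqref{eq:theta}, they satisfy
  the equations of Theorem~\ref{thm:eq}. This proves~\eqref{eq:prop}
  at all orders in $s$, hence for all $\delta>0$.

  Let $\delta\to0$. The weights converge, and by Lemma~\ref{lem:coer}
  the functions $\Theta$ converge weakly to the unique solution for
  $\delta=0$. The total absolute weight of the maps with a marked
  plate of degree two is given by~\eqref{eq:dW}. By
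  Proposition~\ref{prop:sub}, its upper limit is at most its value at
  $\delta=0$. So $U_k$ converges by Scheff\'e's lemma,
  and~\eqref{eq:prop} passes to the limit. Finally, as $\eps\to0$ the
  solutions tend weakly, uniformly in $w$, to the solution
  $\Theta=1+\alpha^2/2$ on the disk, for which $h_2=1$. So we may
  assume that $h_2\neq0$.
\end{proof}

\paragraph{Behavior near the tip.}
We now take $\delta=0$. Away from the origin, \eqref{eq:L} implies
\begin{equation}\label{eq:loc}
  \partial_\alpha^2\partial_\beta\Theta=0,\qquad
  \partial\Theta=\partial_\beta^2H,\qquad
  \Theta=h,\quad H=\nabla H=0\ \text{ on the boundary},
\end{equation}
for some $H\in H_0^2(D)$, with $h$ holomorphic in $x$ off the cut
$[-2,2]$. The affine functions of $x$, with $H=0$, are \emph{trivial}
solutions. We factor them out by setting
\[
  \cN(r)^2=\min_{p\in\mathbb C}\Bigl(
  \int_{D\cap\{x>2-r\}}\bigl(|\nabla(\Theta-px)|^2+|\nabla^2H|^2\bigr)
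  +\int_{|x-2|<r}|h'-p|^2\Bigr).
\]

\begin{lem}\label{lem:blow}
  Consider a sequence of profiles and of scales $r\to0$ at which $\cN$
  satisfies~\eqref{eq:doubling}, with $1\leq\lambda\leq6/5$. Subtract
  the trivial part, rescale by $r$ and divide by $\cN(r)$. Then a
  subsequence converges, locally in energy, to a nontrivial solution
  of~\eqref{eq:loc} in a wedge of half-angle $\theta<\pi/2$. Modulo
  trivial solutions, it is a finite sum of terms whose exponents
  $\mu\neq1$ are zeros of $E(\cdot,\theta)$ with
  $0<\Re\mu\leq\lambda$. If $\lambda=1$, the largest and the smallest
  of their real parts are themselves zeros of $E(\cdot,\theta)$ in
  $(0,1)$.
\end{lem}

\begin{proof}
  A subsequence converges weakly to a solution in the wedge. Transport
  the limit back by a vertical stretch, subtract it, and multiply by a
  cutoff depending on $|x-2|/r$. The resulting functions satisfy the
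  first equation of~\eqref{eq:loc} up to $o(1)$ in $H^{-2}$, and the
  second one and $\partial_{\bar a}h=0$ up to $o(1)$ in $L^2$, since
  commutators with the cutoff are compact. So their image by $\cL$ is
  $o(1)$, and Lemma~\ref{lem:coer} gives the strong convergence of
  $\Theta$ and $h$. That of $H$ follows from the second equation. The
  form of the limit is given by Lemma~\ref{lem:wedgeT}.

  We now use that $U_k\geq0$. By Proposition~\ref{prop:ident},
  $(1-h'')/\gamma$ is completely monotone for $x>2$. As
  $r^2/\cN(r)\to0$, the limit of $h''$ is completely monotone up to
  its sign. For $\lambda=1$, every exponent of the limit appears in
  $h''$, by Lemma~\ref{lem:wedgeT}. If the largest real part were not
  attained by a real exponent, $h''$ would change sign near infinity.
  The same argument near the apex applies to the smallest one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
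  For all our profiles, $\rho$ is regularly varying of index
  $\kappa=\kappa(\theta(0))$, so that $2^{-k}W_k$ is regularly varying
  of index $-1-\kappa$. Opening an edge of $\cC$ into a plate of
  degree two is injective, and $\cC$ has fewer such plates than edges.
  Therefore
  \begin{equation}\label{eq:UC}
    b_2U_k\leq W_k\,\mathbb E_k|\cC|\leq U_k .
  \end{equation}

  Consider first $w=0$. Since $\eps$ is small, $\theta(0)$ is close to
  $\pi/2$ and $\kappa<1.1$. As $\cC$ contains the boundary,
  \eqref{eq:UC} gives $U_k\geq kW_k/2$. Hence
  $|h''(2+r)|\geq r^{\kappa-2+o(1)}$, and $\cN(r)\geq r^{1.1}$ for
  small $r$. So there are arbitrarily small $\frac65$-records. By
  Lemma~\ref{lem:E}(b), the only exponent available for $\lambda=6/5$
  is close to $2/3$. By Lemmas~\ref{lem:rec} and~\ref{lem:blow}, all
  limits have this exponent, so $\cN(r)/r\to\infty$ as $r\to0$.

  Next, Lemma~\ref{lem:blow} shows that Lemma~\ref{lem:rec} applies to
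  the family of all our profiles with $\lambda=1$, which gives a scale
  $r_1$. The functions $\cN$ are uniformly bounded by
  Lemma~\ref{lem:coer}. As $\sup w\to0$, the solutions converge weakly
  to that for $w=0$, and $\cN(r)$ is lower semicontinuous. Thus, for
  $\sup w$ small enough, $\cN(r)/r$ exceeds somewhere its maximum on
  $[r_1,1/2]$, and there is a $1$-record below $r_1$. We fix such a
  profile of integral $g_*$. This completes the choice of the weights.

  Now $\theta(0)=\theta_*$ and $\kappa=3/2$. The index of $2^{-k}W_k$
  is $-5/2$, and $q_k+b_k=o(W_k)$ since the limit
  in~\eqref{eq:transfer} vanishes. The mean number of vertices is
  $t\binom k{k/2}/W_k=k^{2+o(1)}$.

  The bound~\eqref{eq:doubling} holds for $\cN$ with $\lambda=1$. By
  Lemmas~\ref{lem:blow} and~\ref{lem:E}(c), all limits lie in a fixed
  finite-dimensional space of solutions whose exponents have real part
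  $\mu_*$. Thus, for any $\eta>0$, there is $L>1$ such that
  $\cN(Lr)/\cN(r)$ lies between $L^{\mu_*-\eta}$ and $L^{\mu_*+\eta}$
  for all small $r$. So $\cN(r)=r^{\mu_*+o(1)}$. A nonzero completely
  monotone function does not vanish, hence $r^2|h''(2+r)|$ is
  comparable to $\cN(r)$, and
  \[
    \sum_k(k+1)U_k(2+r)^{-k}=r^{\mu_*-2+o(1)}.
  \]
  The terms being nonnegative, we deduce that
  $\sum_{k\leq K}k2^{-k}U_k=K^{2-\mu_*+o(1)}$. Together
  with~\eqref{eq:UC} and $2^{-k}W_k=k^{-5/2+o(1)}$, this
  gives~\eqref{eq:exp}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have reduced rigidity percolation on bipartite maps to functional
equations, and computed the size exponent of the cluster at a critical
point. The remarks which follow are not proved.

Applied to a cluster of size $k^{5/2-\mu}$ in a map of size $k^2$, the
KPZ relation at zero central charge gives the Euclidean dimension
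$2-(\mu^2-1/4)/3$. We therefore conjecture that critical rigid
clusters on planar lattices have dimension
\[
  d_f=\frac{25}{12}-\frac{\mu_*^2}3\approx1.8499.
\]
This agrees with the estimate of~\cite{Lu}, but lies outside the error
bar of~\cite{JN}. If bodies have $\ell$ degrees of freedom instead of
three, the same computation gives $\cos\theta_*=1/(2\ell)$. For
$\ell=1$, which is ordinary percolation, it leads to $\mu=3/4$ and to
the known dimension $91/48$.

The next zero of the function $\Delta_+$ of Appendix~\ref{app:wedge}
at $\theta_*$ is close to $1.915$. It appears to describe the
departure from the rigidity threshold, which would give
$1/\nu\approx0.860$ for the correlation length exponent. The
simulations find $0.850(3)$~\cite{Lu} and $0.8551(6)$~\cite{JN}.

The main remaining problem is to start from prescribed weights, for
instance with bounded degrees. One would have to show that the curve
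of Theorem~\ref{thm:eq} develops a corner at the threshold.

\appendix

\section{Solutions in a wedge}\label{app:wedge}

We work in the wedge $|\arg z|<\theta$, with
$\theta_*\leq\theta\leq\pi/2$, $\beta=z$ and $\alpha=\bar z$. In the
appendices we write $s=\sin2\theta$ and $c=\cos2\theta$.

For both problems below, a solution of polynomial growth is a finite
sum of homogeneous solutions, with logarithmic factors at multiple
exponents. This is Kondratiev's argument~\cite{Kondratiev}. After
smoothing by dilations, the unknowns are finitely many holomorphic
functions on sectors, related along the bounding rays. Take their
Mellin transforms from $1$ to $0$ and from $1$ to $\infty$. Rotating a
ray multiplies both by the same exponential, and adds to both the same
entire function of exponential type. So they continue to a single
meromorphic vector, with poles at the zeros of a determinant. There
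are finitely many of these in a vertical strip, and the
Phragm\'en--Lindel\"of principle lets us move the inversion contour
across it. Finite energy near the apex leaves only exponents of
positive real part, apart from constants.

\begin{lem}\label{lem:wedgeG}
  Let $G$ be triharmonic and locally in $H^3_0$, with
  $\|\nabla^3G\|_{L^2(|z|<L)}=O(L^{8/5})$ as $L\to\infty$. Then $G$ is
  a multiple of a real function $G_\theta$, which is even in $y$,
  homogeneous of degree $\kappa(\theta)+2$, and such that
  $\int G_\theta\,dy\neq0$. We have $\kappa(\pi/2)=1$,
  $\kappa(\theta_*)=3/2$, and $1<\kappa<3/2$ in between.
\end{lem}

\begin{proof}
  In degree $\mu+2$, the angular frequencies are $\mu+2$, $\mu$ and
  $\mu-2$. The boundary conditions for even and odd solutions have
  determinants proportional to
  \begin{align*}
    \Delta_+&=\sin\mu\theta\cos^2\mu\theta-\tfrac12\mu sc\cos\mu\theta
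              -\tfrac12\mu^2s^2\sin\mu\theta,\\
    \Delta_-&=\cos\mu\theta\sin^2\mu\theta+\tfrac12\mu sc\sin\mu\theta
              -\tfrac12\mu^2s^2\cos\mu\theta.
  \end{align*}
  One zero of each at $\mu=1$ must be discarded, as the basis
  degenerates there. On the lines $\Re\mu=\pm8/5$, the identity
  $|\sin(u+iv)|^2=\sin^2u+\sinh^2v$ shows that
  $|\mu/\sin2\mu\theta|<1.7$, and that $|\mu/\sin\mu\theta|^2$ and
  $|\mu/\cos\mu\theta|^2$ are less than $7.5$. Since
  $s\leq\sqrt{35}/18<0.33$, the first term of $\Delta_\pm$ dominates
  the other two. By Rouch\'e's theorem, $\Delta_+$ has five zeros
  between these lines and $\Delta_-$ has four. They are
  $0,\pm1,\pm\kappa$ and $0,0,\pm1$.

  For $\theta=\pi/2$ we have $\kappa=1$ and $G_\theta=(\Re z)^3$. For
  $\theta<\pi/2$, we have $\Delta_+(8/5)>0$ and
  \[
    \Delta_+'(1)=\theta\cos\theta\,(\cos^2\theta-3\sin^2\theta)
    -\sin\theta\cos^2\theta\,(\cos^2\theta+3\sin^2\theta)<0,
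  \]
  so $1<\kappa<8/5$. An even solution with $\kappa=3/2$ has the form
  $\alpha^{7/2}p(\sqrt{\beta/\alpha})$, where $p$ is a palindromic
  polynomial of degree $7$ with no term of degree $1$ or $6$. The
  boundary conditions force $p$ to be a multiple of
  $(X^2-2X\cos\theta+1)^3(X+1)$. So $\kappa=3/2$ exactly when
  $6\cos\theta=1$, and continuity gives $\kappa<3/2$ for
  $\theta>\theta_*$.

  Suppose that $\int G_\theta\,dy=0$, with $\theta<\pi/2$. The odd
  primitive $K$ of $G_\theta$ with respect to $y$ is triharmonic, and
  vanishes to fourth order on the boundary. Then $\partial_xK$ is a
  nonzero odd solution of exponent $\kappa$, which we have excluded.
\end{proof}

\begin{lem}\label{lem:wedgeT}
  Let $\theta<\pi/2$. The exponents of~\eqref{eq:loc} with $\Re\mu>0$
  are the zeros of $E(\mu,\theta)/(\mu-1)$, with multiplicity. The
  exponent $1$ only gives trivial solutions. A nonzero solution of
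  exponent $\mu\neq1$, with $0<\Re\mu\leq1$, has $h''\neq0$.
\end{lem}

\begin{proof}
  Write $\Theta=c_0\alpha^\mu+c_1\beta^\mu+c_2\alpha\beta^{\mu-1}$.
  Its values on the two rays must be in the ratio
  $e^{i\pi\mu}:e^{-i\pi\mu}$, like those of $h$ on the two sides of
  the cut. The existence of $H$ means that
  $\alpha^{1-\mu}\partial\Theta$, as a function of $X=\beta/\alpha$,
  has zero integral against $dX$ and $X\,dX$ from $e^{-2i\theta}$ to
  $e^{2i\theta}$. With $S_n=\sin(2n\theta)/n$, these three conditions
  have determinant
  \[
    \begin{vmatrix}
      \sin\mu(\pi+\theta)&\sin\mu(\pi-\theta)&\sin(\mu(\pi-\theta)+2\theta)\\
      -\mu S_1&\mu S_\mu&(\mu-1)S_{\mu-1}-S_\mu\\
      -\mu S_2&\mu S_{\mu+1}&(\mu-1)S_\mu-S_{\mu+1}
    \end{vmatrix}
    =-\frac{E(\mu,\theta)}{\mu(1+\mu)}.
  \]
  The basis degenerates at $\mu=1$, which accounts for one factor
  $\mu-1$. By Lemma~\ref{lem:E}(a), the exponent $1$ is then simple.

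  If $h''=0$ for an exponent $\mu\neq1$, then $h=0$. Thus
  $\partial_x^2\int H\,dy=\int\partial\Theta\,dy=0$, and
  $\int H\,dy=0$ by homogeneity. So $H$ has a primitive $K$ with
  respect to $y$ which vanishes to third order on both rays, and
  $\partial_\beta^2K=-i\Theta$. Then $K$ is triharmonic of exponent
  $\mu$, with $\Re\mu<\kappa$, and it vanishes by
  Lemma~\ref{lem:wedgeG}.
\end{proof}

\section{The zeros of $E$}\label{app:E}

\begin{lem}\label{lem:E}
  (a) For $\theta_*\leq\theta\leq\pi/2$, the zero $\mu=1$ of $E$ has
  order exactly two.
  (b) For $\theta$ close to $\pi/2$, there is only one other zero with
  $0<\Re\mu\leq6/5$. It is simple, real and close to $2/3$.
  (c) For $\theta=\theta_*$, there is exactly one zero in $(0,1)$.
\end{lem}

\begin{proof}
  (a) We find $E(1)=E'(1)=0$ and
  \begin{multline*}
    -\tfrac14E''(1)=2\theta^2\sin\theta\cos4\theta+s(s-3\theta c)\sin\theta\\
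    -2\pi s(s-2\theta c)\cos\theta
    -s(2\theta-sc)\bigl((\pi-\theta)\cos\theta+\tfrac12\sin\theta\bigr).
  \end{multline*}
  The first term exceeds $3$ and the second is nonnegative. Since
  $s<1/3$ and $\cos\theta\leq1/6$, the last two add up to more than
  $-2.2$.

  (b) We have $E(\mu,\pi/2)=\sin^2(\pi\mu)\sin(3\pi\mu/2)$. The triple
  zero at $0$ and the double zero at $1$ persist for all $\theta$. The
  term $S^2\sin\mu(\pi+\theta)$ dominates uniformly for large
  $|\Im\mu|$, and we conclude by continuity.

  (c) For $0<\mu\leq2/3$, the first term of~\eqref{eq:E} is positive,
  $S\geq T$, and $\sin\mu(\pi-\theta_*)\geq4T$. So the third term
  exceeds $T^3$, and $E>0$. On $[2/3,1]$, consider
  \[
    \tilde E(\mu)=\frac{E(\mu,\theta_*)}{(1-\mu)^2}
    =\int_0^1(1-v)\,E''(1+v(\mu-1))\,dv.
  \]
  We linearize the products of sines and cosines in~\eqref{eq:E}. The
  term $S^2\sin\mu(\pi+\theta_*)$ contributes less than $2900$ to
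  $|E^{(4)}|$, and the others less than $700$. Hence
  $|\tilde E''|\leq300$. Direct evaluation gives, within $0.01$,
  \[
    \begin{array}{c|ccccc}
      \mu&2/3&3/4&5/6&11/12&1\\\hline
      \tilde E&4.06&2.54&0.12&-2.71&-5.22
    \end{array}
  \]
  The four secant slopes are below $-17$, and on each interval
  $\tilde E'$ differs from the secant slope by at most $300/24$. So
  $\tilde E$ is decreasing, and it vanishes exactly once.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBY} S.~Backman, M.~Baker and C.~H. Yuen. Geometric
  bijections for regular matroids, zonotopes, and Ehrhart theory.
  \emph{Forum Math. Sigma}, 7:e45, 2019.

\bibitem{Barre} J.~Barr\'e. Hierarchical models of rigidity
  percolation. arXiv:0907.4233, 2009.

\bibitem{BCM} O.~Bernardi, N.~Curien and G.~Miermont. A Boltzmann
  approach to percolation on random triangulations. \emph{Canad. J.
    Math.}, 71:1--43, 2019.

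\bibitem{BC} J.~Bouttier and A.~Carrance. Enumeration of planar
  constellations with an alternating boundary. \emph{Electron. J.
    Combin.}, 28(3):P3.21, 2021.

\bibitem{BG} J.~Bouttier and E.~Guitter. On irreducible maps and
  slices. \emph{Combin. Probab. Comput.}, 23:914--972, 2014.

\bibitem{Eynard} B.~Eynard. \emph{Counting surfaces}. Birkh\"auser,
  2016.

\bibitem{Haggstrom} O.~H\"aggstr\"om. Uniqueness in two-dimensional
  rigidity percolation. \emph{Math. Proc. Cambridge Philos. Soc.},
  130:175--188, 2001.

\bibitem{Holroyd} A.~E. Holroyd. Existence and uniqueness of infinite
  components in generic rigidity percolation. \emph{Ann. Appl.
    Probab.}, 8:944--973, 1998.

\bibitem{JJ1} B.~Jackson and T.~Jord\'an. Brick partitions of graphs.
  \emph{Discrete Math.}, 310:270--275, 2010.

\bibitem{JJ2} B.~Jackson and T.~Jord\'an. The generic rank of
  body--bar-and-hinge frameworks. \emph{European J. Combin.},
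  31:574--588, 2010.

\bibitem{JT} D.~J. Jacobs and M.~F. Thorpe. Generic rigidity
  percolation: the pebble game. \emph{Phys. Rev. Lett.}, 75:4051,
  1995.

\bibitem{JN} N.~Javerzat and D.~Notarmuzi. A fast algorithm for 2D
  rigidity percolation. arXiv:2507.00741, 2025.

\bibitem{KMT} S.~P. Kasiviswanathan, C.~Moore and L.~Theran. The
  rigidity transition in random graphs. In \emph{Proc. 22nd ACM--SIAM
    Symposium on Discrete Algorithms}, 2011.

\bibitem{KPZ} V.~G. Knizhnik, A.~M. Polyakov and A.~B. Zamolodchikov.
  Fractal structure of 2D quantum gravity. \emph{Modern Phys. Lett.
    A}, 3:819--826, 1988.

\bibitem{Kondratiev} V.~A. Kondratiev. Boundary value problems for
  elliptic equations in domains with conical or angular points.
  \emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege. Computing parametric
  rational generating functions with a primal Barvinok algorithm.
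  \emph{Electron. J. Combin.}, 15:R16, 2008.

\bibitem{Lu} M.~Lu, Y.~Song, Q.~Shi, M.~Li and Y.~Deng. High-precision
  dynamic Monte Carlo study of rigidity percolation.
  arXiv:2601.21399, 2026.

\bibitem{Marzouk} C.~Marzouk. On scaling limits of planar maps with
  stable face-degrees. arXiv:1803.07899, 2018.

\bibitem{MD} C.~Moukarzel and P.~M. Duxbury. Comparison of rigidity
  and connectivity percolation in two dimensions. \emph{Phys. Rev. E},
  59:2614, 1999.

\bibitem{Necas} J.~Ne\v cas. Sur les normes \'equivalentes dans
  $W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement
  positives. In \emph{\'Equations aux d\'eriv\'ees partielles},
  Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem{NQSZ} P.~Nolin, W.~Qian, X.~Sun and Z.~Zhuang. Backbone
  exponent for two-dimensional percolation. arXiv:2309.05050, 2023.

\bibitem{Schaeffer} G.~Schaeffer. Bijective census and random
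  generation of Eulerian planar maps with prescribed vertex degrees.
  \emph{Electron. J. Combin.}, 4:R20, 1997.

\bibitem{Simon} L.~Simon. Isolated singularities of extrema of
  geometric variational problems. In \emph{Lecture Notes in Math.}
  1161, Springer, 1985.

\bibitem{Tay} T.-S. Tay. Linking $(n-2)$-dimensional panels in
  $n$-space II. \emph{Graphs Combin.}, 5:245--273, 1989.

\bibitem{Whiteley} W.~Whiteley. The union of matroids and the rigidity
  of frameworks. \emph{SIAM J. Discrete Math.}, 1:237--255, 1988.

\end{thebibliography}
\end{document}
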